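\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newcommand{\field}{\mathbb{F}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the sphericity of Phan geometries]{A short proof of the sphericity of the\\ Phan geometries of type $B_n$ and $C_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 51E24, Secondary 20E42, 51A50}

\begin{abstract}
We give a short proof of the theorem of Köhl and Witzel on the sphericity of generalized Phan geometries of type $B_n$ and $C_n$. It does not use the theorem for type $A_n$, needs no matching hypothesis, and works over smaller fields.

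The published statement omits a necessary hypothesis, namely that every flag lies in a chamber. We show this by examples and prove the theorem whenever that hypothesis holds.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the following result. Its precise form, with the bound on the field, is Theorem~\ref{thm:precise}, and the terms are explained in Section~\ref{sec:definitions}.

\begin{maintheorem}
Over a sufficiently large field, the chambers of a generalized Phan geometry of type $B_n$ or $C_n$, if there are any, generate a Cohen--Macaulay complex. Hence the geometry is $(n-1)$-spherical and Cohen--Macaulay if and only if each of its flags lies in one of its chambers.
\end{maintheorem}

The Phan geometries of type $C_n$ and $B_n$ go back to \cite{GHS} and \cite{BGHS}, where their simple connectedness yields recognition theorems for finite classical groups. Köhl and Witzel \cite{KW} placed them in a larger class, which also contains the geometries opposite a chamber studied by Abels and Abramenko \cite{AA,Abr}. The main theorem of \cite{KW} asserts that all members of this class are $(n-1)$-spherical and Cohen--Macaulay over large fields.

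That assertion needs a correction. Its conclusion forces every flag to lie in a chamber, but the definitions of \cite{KW} do not, and in Examples~\ref{exm:B} and~\ref{exm:C} even sphericity fails over arbitrarily large fields. Our Main Theorem gives the conclusion of \cite{KW} in every case in which it is true. Our bound on the field is never larger than theirs, and it grows like $3^n$ instead of $4^n$. The complexes to which \cite{KW} applies the theorem are generated by chambers, so they are covered.

The proof in \cite{KW} adapts a filtration of Abramenko \cite[Chapter~II]{Abr}. Most of the work goes into constructing flags and forms on subquotients, so as to recognize the relative links as joins of intersections of Phan geometries. The factors of type $A$ are then handled by the theorem of Devillers, Köhl and Mühlherr \cite{DKM}.

We do not identify the links. We only record that our sets of chambers are defined by the non-vanishing of a few polynomials of low degree. The main observation is that any one such condition can be relaxed step by step along the Bruhat order, and that this creates no homotopy below the top dimension. We may therefore impose additional conditions, and we impose those that keep the gallery from a chamber to a fixed vertex inside the geometry.

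This contraction towards a vertex, and the idea of letting the number of conditions grow during the induction, come from \cite{AA,Abr}. Filtering by Weyl distance is in the spirit of the Solomon--Tits theorem and of Devillers and Mühlherr \cite{DM}. In rank two we use an eigenvalue argument modelled on Brouwer's \cite{Bro}, which serves only to improve the bound.

Section~\ref{sec:definitions} contains the definitions, the two examples and a gluing principle. In Section~\ref{sec:main} we derive the Main Theorem from four lemmas, whose proofs occupy Section~\ref{sec:lemmas}. Section~\ref{sec:flipflop} comments on flip-flop systems.

\section{Basic definitions}
\label{sec:definitions}

Let $\sigma$ be an automorphism of a field $\field$ with $\sigma^2=\id$. For finite $\field$ put $\kappa=2$ if $\sigma=\id$, and $\kappa=q+1$ if $\sigma\ne\id$ and $\field=\field_{q^2}$. For infinite $\field$ all lower bounds on $\abs{\field}$ are regarded as satisfied.

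Let $V$ be an $\field$-vector space with a non-degenerate bilinear form $(\cdot,\cdot)$ of Witt index $n$. In type $B_n$ the form is symmetric, $\dim V=2n+1$ and the characteristic is not $2$. In type $C_n$ it is alternating and $\dim V=2n$. Fix a basis $e_{\pm1},\dots,e_{\pm n}$, together with $e_0$ in type $B_n$, such that $(e_i,e_{-i})=1$ for $i>0$ and $(e_i,e_j)=0$ for $j\ne-i$. The flags of non-zero totally isotropic subspaces form a building $\Delta$. Its chambers are the flags with $n$ members.

\begin{dfn}
Let $F=(0=V_0\le\dots\le V_t=V)$ be a flag, and for $1\le i\le t$ let $\omega_i$ be a $\sigma$-hermitian form on $V_i$ with radical $V_{i-1}$. A subspace $U\ne0$ is \emph{transversal} to $(F,\omega)$ if
\begin{enumerate}
\item $U\cap V_i=0$ or $U+V_i=V$ for every $i$, and
\item $U\cap V_i$ is $\omega_i$-non-degenerate for the least $i$ with $U\cap V_i\ne0$.
\end{enumerate}
The full subcomplex of $\Delta$ on the transversal vertices is a \emph{generalized Phan geometry}.
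\end{dfn}

Some further conditions are imposed in \cite{KW}, in particular that families of flags be \emph{matching}, that is, closed under $\perp$. We need none of them.

A complex is \emph{$k$-spherical} if it is $k$-dimensional and $(k-1)$-connected. An $(n-1)$-dimensional complex is \emph{Cohen--Macaulay} if the link of each simplex with $j\ge0$ vertices is $(n-1-j)$-spherical. For a subcomplex $\Gamma\subseteq\Delta$ let $\Gamma^\circ$ be the subcomplex generated by the chambers of $\Delta$ that lie in $\Gamma$. We call $\Gamma$ \emph{pure} if it is non-empty and equal to $\Gamma^\circ$. This is clearly necessary for $\Gamma$ to be Cohen--Macaulay of dimension $n-1$.

In the next two examples the characteristic is not $2$ and $F=(0<V)$. Thus $\Gamma$ consists of the totally isotropic subspaces that are non-degenerate for a single non-degenerate form $\omega$. Over large fields both examples satisfy all hypotheses of \cite[Theorem~3.1]{KW}.

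\begin{exm}
\label{exm:B}
In type $B_n$ with $n\ge2$ and $\sigma=\id$, let $\omega(x,y)=(x,y)+(x,e_1)(y,e_1)$. This form has rank at most one on every totally isotropic subspace. So $\Gamma$ is the discrete set of isotropic points outside $e_1^\perp$, and it is not connected.
\end{exm}

\begin{exm}
\label{exm:C}
In type $C_3$, with $\sigma$ arbitrary, let
\[
\omega(e_1,e_1)=\omega(e_2,e_2)=\omega(e_3,e_{-1})=\omega(e_{-3},e_{-2})=1,
\]
and let all Gram entries not determined by symmetry be zero. Then $U=\gen{e_1,e_2}$ lies in $\Gamma$. We have $U^\perp=U\oplus\gen{e_3,e_{-3}}$, and the second summand is the radical of $\omega$ on $U^\perp$. Hence $U$ lies in no triangle of $\Gamma$. With $x=e_1+e_2+e_3$, the hexagon
\[
\gen{e_1},\quad U,\quad \gen{e_2},\quad \gen{e_2,x},\quad \gen{x},\quad \gen{e_1,x}
\]
is therefore a cycle in $\Gamma$ that is not a boundary. So $\Gamma$ is not simply connected. The step of \cite{KW} that fails here is Lemma~4.6, according to which the form induced on $U^\perp/U$ would be non-degenerate.
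\end{exm}

For buildings we follow \cite{AB}. Let $G$ be $\mathrm{SO}(V)$ or $\mathrm{Sp}(V)$ and let $B$ be the stabilizer of the chamber $(\gen{e_1,\dots,e_k})_k$, so that chambers are cosets $gB$. The Weyl group acts on $\mathbb{Z}^n$ and is generated by $S=\{s_1,\dots,s_n\}$. Here $s_k$ swaps the coordinates $k$ and $k+1$ for $k<n$, and $s_n$ negates the last one. Subspaces of dimension $k$ have type $s_k$. We write $\dot w\in G$ for a monomial representative of $w$, so the Weyl distance is $\delta(gB,g\dot wB)=w$.

For $J\subseteq S$ let $L_J$ be the standard Levi subgroup. A \emph{residue} of type $J$ and rank $\abs{J}$ is a set of chambers $R=gL_JB/B$. An \emph{$s$-panel} is a residue of type $\{s\}$. For $\Omega\subseteq R$ let $X(\Omega)$ be the complex of those faces of chambers in $\Omega$ whose vertices have types in $J$. The link of a simplex of $X(\Omega)$ is $X(\Omega\cap R')$, formed in the residue $R'\subseteq R$ of the chambers containing that simplex.

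Recall that a pair $(X,A)$ is \emph{$k$-connected} if every map $(D^i,\partial D^i)\to(X,A)$ with $i\le k$ can be deformed into $A$ relative to the boundary. This relation is transitive. If it holds and $A\subseteq Y\subseteq X$ for some $k$-connected $Y$, then $X$ is $k$-connected.

For $\Theta\subseteq\Theta'\subseteq R$ and $s\in J$ we call $\Theta'$ an \emph{$s$-extension} of $\Theta$ if every $s$-panel that meets $\Theta'$ also meets $\Theta$.

\begin{prop}
\label{prop:gluing}
Let $R$ have rank $r\ge2$ and let $\Theta'$ be an $s$-extension of $\Theta$. Suppose that each vertex of type $s$ of a chamber in $\Theta'\setminus\Theta$ has $(r-3)$-connected link in $X(\Theta')$, and also in $X(\Theta)$ if it lies there. Then $(X(\Theta'),X(\Theta))$ is $(r-2)$-connected.
\end{prop}

\begin{proof}
For such a vertex $v$ denote the two links by $\Lambda'_v$ and $\Lambda_v$. Every simplex of $X(\Theta')$ without a vertex of type $s$ lies in $X(\Theta)$. So $X(\Theta')$ arises by adding the cones $v*\Lambda'_v$, and distinct cones meet inside $X(\Theta)$. The cone at $v$ is attached along $A_v=\Lambda'_v\cup(v*\Lambda_v)$, or along $A_v=\Lambda'_v$ if $v\notin X(\Theta)$. In both cases $A_v$ is $(r-3)$-connected, by the theorems of van Kampen and Mayer--Vietoris. Hence the $(r-2)$-skeleton of each cone deforms into $A_v$ relative to $A_v$, and these deformations fit together.
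\end{proof}

\section{The Main Theorem}
\label{sec:main}

\begin{thm}
\label{thm:precise}
Let $n\ge2$ and $m\ge1$, and assume that
\[
\abs{\field}\ge\bigl(3^{n-1}(m+1)-2\bigr)\kappa .
\]
Let $\Gamma$ be the intersection of generalized Phan geometries $\Gamma^1,\dots,\Gamma^m$ in $\Delta$.
\begin{enumerate}
\item The complex $\Gamma^\circ$ is empty or Cohen--Macaulay of dimension $n-1$. Thus $\Gamma$ is $(n-1)$-spherical and Cohen--Macaulay if and only if it is pure.
\item If every $\Gamma^j$ is pure, then so is $\Gamma$.
\end{enumerate}
\end{thm}

The assumption in \cite[Theorem~3.1]{KW} is $\abs{\field}\ge4^{n-1}m\kappa$. It implies ours, because $2\cdot3^k-2\le4^k$ for all $k\ge0$. For $n=1$ see Remark~\ref{rem:rank_one}.

We now describe the sets of chambers to which the induction applies. For $\lambda\in\{-1,0,1\}^n$ let $E_\lambda\in\bigwedge V$ be the exterior product of the $e_i$ with $\lambda_i=1$ and the $e_{-i}$ with $\lambda_i=-1$. Then $\dot wE_\lambda\sim E_{w\lambda}$, where $\sim$ means equality up to a non-zero scalar. Put $\lambda_{n+1}=0$ and call $\lambda$ \emph{$J$-dominant} if $\lambda_k\ge\lambda_{k+1}$ for all $s_k\in J$. In that case $B\cap L_J$ stabilizes the line through $E_\lambda$. For a $\sigma$-hermitian form $h$ on $\bigwedge V$, possibly degenerate, we write $h[z]=h(z,z)$.

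\begin{dfn}
Let $R=gL_JB/B$ be a residue. A subset of $R$ is
\begin{enumerate}
\item \emph{basic} if it has the form
\[
H(h,\lambda)=\{glB\mid l\in L_J,\ h[lE_\lambda]\ne0\}
\]
with $\lambda$ a $J$-dominant tuple;
\item \emph{simple of type $s\in J$} if in addition $\lambda$ is fixed by $J\setminus\{s\}$;
\item \emph{large} if it contains a non-empty basic subset of every residue $R'\subseteq R$ that it meets;
\item \emph{generic of size $(d,e)$} if it is the intersection of at most $d$ simple sets of each type and at most $e$ large sets.
\end{enumerate}
\end{dfn}

A different choice of $g$ only translates $h$ by an element of $L_J$, so these notions depend on $R$ alone. Membership in a simple set of type $s$ depends only on the vertex of type $s$. A basic set meets each residue $R'\subseteq R$ in a basic subset of $R'$ with the same $\lambda$. Hence basic sets are large, and a generic set that meets $R'$ does so in a generic subset of $R'$ of the same size.

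\begin{thm}
\label{thm:generic}
Let $\Omega$ be a non-empty generic set of size $(d,e)$, with $d\ge1$, in a residue $R$ of rank $r$. If
\begin{equation}
\label{eq:bound}
\abs{\field}\ge\bigl(3^{r-1}(d+2e+1)-2\bigr)\kappa,
\end{equation}
then $X(\Omega)$ is $(r-1)$-spherical.
\end{thm}

This follows from four lemmas. In them, $\Omega$ is a non-empty generic set of size $(d,e)$, with $d\ge1$, in a residue $R$ of type $J$ and rank $r$.

\begin{lem}
\label{lem:panel}
If $\field$ is finite, a non-empty basic subset of a panel omits at most $2\kappa$ of its $\abs{\field}+1$ chambers. If $\field$ is infinite, finitely many non-empty basic subsets of a panel have infinitely many chambers in common.
\end{lem}

A simple set of type $s$ contains or misses each panel of another type. So Lemma~\ref{lem:panel} has the following consequence.
\begin{itemize}
\item[$(*)$] A panel that meets each of the sets defining $\Omega$ contains at least $\abs{\field}+1-2\kappa(d+e)$ chambers of $\Omega$, and infinitely many if $\field$ is infinite.
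\end{itemize}

\begin{lem}
\label{lem:moving}
Let $\abs{\field}\ge2\kappa(d+e+1)$ and let $H\subseteq R$ be non-empty and basic. There is a chain $\Omega\cap H=\Theta_0\subseteq\dots\subseteq\Theta_N=\Omega$ of generic sets of size $(d,e+1)$, each an $s$-extension of its predecessor for some $s\in J$. In particular $\Omega\cap H\ne\emptyset$.
\end{lem}

\begin{lem}
\label{lem:contraction}
Let $r\ge2$ and $\abs{\field}\ge2\kappa(d+e+1)$, and let all sets defining $\Omega$ be basic. By adding basic sets to their list one obtains a non-empty generic set $\Omega'$ of size $(3d,3e)$ with the following property. If the vertex links of $X(\Omega')$ are $(r-3)$-connected, then $X(\Omega')$ lies in an $(r-2)$-connected subcomplex of $X(\Omega)$.
\end{lem}

\begin{lem}
\label{lem:rank_two}
Theorem~\ref{thm:generic} holds if $r=2$ and $\field$ is finite.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
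We use induction on $r$. The cases $r\le1$ are trivial, so let $r\ge2$. If $\field$ is finite we may assume $r\ge3$ by Lemma~\ref{lem:rank_two}, and then \eqref{eq:bound} gives $\abs{\field}\ge2\kappa(3d+3e+1)$.

The bound \eqref{eq:bound} does not change when $(r,d,e)$ is replaced by $(r-1,3d,3e+1)$. By induction, the complex of any generic subset of $R$ of size $(3d,3e+1)$ therefore has $(r-3)$-connected vertex links. Lemma~\ref{lem:moving} and Proposition~\ref{prop:gluing} now give:
\begin{itemize}
\item[$(**)$] If $\Psi\subseteq R$ is non-empty and generic of size $(3d,3e)$, and $H\subseteq R$ is non-empty and basic, then $\Psi\cap H\ne\emptyset$ and the pair $(X(\Psi),X(\Psi\cap H))$ is $(r-2)$-connected.
\end{itemize}

Replace the large sets defining $\Omega$, one at a time, by non-empty basic subsets. By $(**)$ the resulting set $\Omega_0$ is non-empty, and it still has size $(d,e)$. Apply Lemma~\ref{lem:contraction} to $\Omega_0$ to obtain $\Omega'$. Repeated use of $(**)$ shows that $(X(\Omega),X(\Omega'))$ is $(r-2)$-connected. Since $X(\Omega')$ lies in an $(r-2)$-connected subcomplex of $X(\Omega)$, the complex $X(\Omega)$ is $(r-2)$-connected.
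\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
Fix $(F,\omega)$ and $1\le k\le n$, and let $i$ be least with $c=\codim V_i<k$. A $k$-dimensional subspace $U$ is transversal to $(F,\omega)$ if and only if $U+V_i=V$ and $U\cap V_i$ is $\omega_i$-non-degenerate, because the latter condition forces $U\cap V_{i-1}=0$.

Contraction with $c$ linear forms defining $V_i$ is a linear map $T\colon\bigwedge^kV\to\bigwedge^{k-c}V_i$. It takes the Plücker vector of $U$ to that of $U\cap V_i$ if $U+V_i=V$, and to $0$ otherwise. The Gram determinant of $\omega_i$ defines a $\sigma$-hermitian form on $\bigwedge^{k-c}V_i$. Let $h$ be its pull-back under $T$, extended by zero to $\bigwedge V$, and let $\lambda=(1,\dots,1,0,\dots,0)$ with $k$ ones. Then the chambers whose $k$-dimensional member is transversal to $(F,\omega)$ form the simple set $H(h,\lambda)$ of type $s_k$.

So the chambers in $\Gamma$ form a generic set of size $(m,0)$. Applying Theorem~\ref{thm:generic} in every residue that meets this set proves (1).

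For (2) let $R$ be the residue of the chambers containing a given simplex of $\Gamma$, possibly the empty one. As the $\Gamma^j$ are pure, each of the $mn$ simple sets above meets $R$. We have $\abs{\field}\ge(3m+1)\kappa\ge2\kappa(m+1)$. By Lemma~\ref{lem:moving} we can therefore intersect $R$ with these sets one at a time and never reach the empty set.
\end{proof}

\section{Proof of the lemmas}
\label{sec:lemmas}

Translating by $G$, we may always assume that the residue in question is $L_JB/B$, and that one chosen chamber in it is $B$.

\begin{proof}[Proof of Lemma~\ref{lem:panel}]
The $s_i$-panel of $B$ consists of $B$ and the chambers $u(t)\dot s_iB$ with $t\in\field$. For $i<n$ the root element $u(t)$ acts by $e_{i+1}\mapsto e_{i+1}+te_i$ and $e_{-i}\mapsto e_{-i}-te_{-i-1}$. For $i=n$ it sends $e_{-n}$ to $e_{-n}+te_n$ in type $C_n$, and to $e_{-n}+te_0-\frac12(e_0,e_0)t^2e_n$ in type $B_n$. It fixes the other $e_j$ with $j\ne0$.

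Let $H=H(h,\lambda)$ be non-empty. By these formulas, $z(t)=u(t)\dot s_iE_\lambda$ is a polynomial in $t$ whose leading coefficient is a multiple of $E_\lambda$. Its degree $k$ is $\lambda_i-\lambda_{i+1}$, except that $k=2\lambda_n$ for $i=n$ in type $B_n$. In all cases $k\le2$.

If $\field$ is finite, assume that $B\in H$. Since $t^\sigma$ is $t$ or $t^q$, the expression $h[z(t)]$ is a polynomial in $t$ of degree exactly $k\kappa$. So it has at most $2\kappa$ roots.

If $\field$ is infinite, so is the fixed field $\field_0$ of $\sigma$, and $h[z(t)]$ is a polynomial function on the $\field_0$-space $\field$. It is non-zero: either some $u(t)\dot s_iB$ lies in $H$, or $B\in H$ and the restriction to $\field_0$ has degree exactly $2k$. A finite product of such functions is non-zero at infinitely many points.
\end{proof}

\begin{rem}
\label{rem:rank_one}
For $n=1$ sphericity just means that $\Gamma\ne\emptyset$. If all $\Gamma^j$ are non-empty, the preceding proof gives this for $\abs{\field}\ge m\kappa$ in type $C_1$, as in \cite{KW}, and for $\abs{\field}\ge2m\kappa$ in type $B_1$. The bound $m\kappa$ stated in \cite{KW} is not enough in type $B_1$. Indeed, over $\field_5$ the building is a conic with six points, and any four of them are cut out by another non-degenerate conic. So two forms can exclude all six.
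\end{rem}

\begin{proof}[Proof of Lemma~\ref{lem:moving}]
Let $H=H(h,\lambda)$. For $w\in\gen{J}$ put
\[
H_w=\{x\in R\mid \delta(x,y)\le w\text{ for some }y\in H\},
\]
where $\le$ is the Bruhat order. Then $H_1=H$, and $H_w=R$ if $w$ is the longest element of $\gen{J}$.

We claim that $H_w$ is large. Let $R'\subseteq R$ be a residue of type $I$, and let $x\in R'$ and $y\in H$ satisfy $\delta(x,y)\le w$. Replacing $x$ by the projection of $y$ to $R'$, we may assume that $u=\delta(x,y)\le w$ is shortest in $\gen{I}u$. Then $u^{-1}$ takes the simple roots of $I$ to positive roots of $L_J$, so $u\lambda$ is $I$-dominant. Write $x=gB$ and $y=g\dot uB$ with $g\in L_J$. The set
\[
\{glB\mid l\in L_I,\ gl\dot uB\in H\}=\{glB\mid l\in L_I,\ h[glE_{u\lambda}]\ne0\}
\]
is basic in $R'$ and contains $x$. It lies in $H_w$ because $\delta(glB,gl\dot uB)=u$. This proves the claim, so $\Omega\cap H_w$ is generic of size $(d,e+1)$.

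Now let $s\in J$ with $sw>w$, and let $P$ be an $s$-panel that meets $\Omega\cap H_{sw}$. By the lifting property \cite[Proposition~2.2.7]{BB}, if $u\le sw$ then the shorter of $u$ and $su$ is $\le w$. So $P$ meets $H_w$, and by $(*)$ it meets $\Omega\cap H_w$. Thus $\Omega\cap H_{sw}$ is an $s$-extension of $\Omega\cap H_w$. The required chain is obtained by letting $w$ run through the final segments of a reduced word for the longest element.
\end{proof}

The next proof is easiest to picture for $J=S$. There we join a chamber $(U_k)_k$ with $U_1\not\le p^\perp$ to the point $\gen{p}$ by a minimal gallery. The vertices on the way are $U_k$, $U_k\cap p^\perp$ and $\gen{U_k\cap p^\perp,p}$, which accounts for the factor $3$.

\begin{proof}[Proof of Lemma~\ref{lem:contraction}]
Assume that $B\in\Omega$, and let $\{s_a,\dots,s_b\}$ be a connected component of $J$ in the Coxeter diagram. Alternatives below refer to the cases $b<n$ and $b=n$, in this order. Put $p=e_a$. The stabilizer $K$ of $\gen{p}$ in $L_J$ is the standard parabolic subgroup of $L_J$ of type $J\setminus\{s_a\}$. Consider the reduced word
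\[
t_1\cdots t_\ell=s_a\cdots s_b\qquad\text{or}\qquad s_a\cdots s_n\cdots s_a,
\]
and put $w_j=t_1\cdots t_j$. As $j$ runs from $0$ to $\ell$, the vector $\dot w_j^{-1}p$ runs, up to scalars, through
\begin{equation}
\label{eq:positions}
e_a,\dots,e_{b+1}\qquad\text{or}\qquad e_a,\dots,e_n,e_{-n},\dots,e_{-a}.
\end{equation}
So the $w_j$ represent the right cosets of $\gen{J\setminus\{s_a\}}$ in $\gen{J}$, and $R$ is the disjoint union of the sets $K\dot w_jB/B$. Define
\begin{gather*}
K'=\{g\in K\mid g\dot w_jB\in\Omega\text{ for }0\le j\le\ell\},\\
\Omega'=\{g\dot w_\ell B\mid g\in K'\},\qquad
\Theta_j=\{g\dot w_iB\mid g\in K',\ i\le j\}.
\end{gather*}
By $(*)$ there is a non-stammering gallery of type $(t_1,\dots,t_\ell)$ in $\Omega$ that starts at $B$. It has the form $(g\dot w_jB)_j$ with $g\in B\cap L_J$. Hence $\emptyset\ne\Omega'\subseteq\Theta_\ell\subseteq\Omega$.

\emph{Connectivity.} The complex $X(\Theta_0)$ is a cone with apex $\gen{e_1,\dots,e_a}$, and $\Theta_j$ is a $t_j$-extension of $\Theta_{j-1}$. Let $U$ be the vertex of type $t_j$ of a chamber $g\dot w_jB$ with $g\in K'$ and $j\ge1$.

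If $\dot w_j^{-1}p$ has positive index in \eqref{eq:positions}, then $p\notin U$, whereas all vertices of this type in $X(\Theta_{j-1})$ contain $p$. In this case put $U'=\gen{U,p}$. If the index is negative, then $U\not\le p^\perp$, whereas all vertices of this type in $X(\Theta_{j-1})$ lie in $p^\perp$. In this case put $U'=U\cap p^\perp$.

In both cases $U\notin X(\Theta_{j-1})$. For $j<\ell$ the subspace $U'$ is the vertex of type $t_{j+1}$ of $g\dot w_jB$. It depends only on $U$, so the link of $U$ in $X(\Theta_j)$ is a cone. For $j=\ell$ that link is the link of $U$ in $X(\Omega')$. If the latter links are $(r-3)$-connected, Proposition~\ref{prop:gluing} shows that $X(\Theta_\ell)$ is $(r-2)$-connected.

\emph{Genericity.} Let $f=e_{-b-1}$ or $f=e_a$. By \eqref{eq:positions} the set $O=K\dot w_\ell B/B$ equals $\{lB\mid l\in L_J,\ (p,lf)\ne0\}$. So $O$ is simple, of type $s_b$ or $s_a$.

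Let $H=H(h,\lambda)$ be one of the sets defining $\Omega$. We express the conditions $g\dot w_jB\in H$, for $g\in K$, as basic conditions on the chamber $g\dot w_\ell B\in O$. Call the positions $a,\dots,b+1$ or $a,\dots,n$ the \emph{block}. On the block $\lambda$ is non-increasing, and it is non-negative there if $b=n$. If $\dot w_j^{-1}p\sim e_{\pm i}$ with $i>0$, then $w_j\lambda$ arises from $\lambda$ by deleting the entry $\lambda_i$ and inserting $\pm\lambda_i$ at position $a$. This inserted entry is non-increasing in $j$ and determines $w_j\lambda$. So there are at most three different tuples $w_j\lambda$, and hence at most three different conditions. The tuple $w_\ell\lambda$ gives $H$ itself.

Suppose that $w_j\lambda\ne w_\ell\lambda$. Form $\lambda'$ from $\lambda$ by deleting $\lambda_i$ and then inserting $\lambda_{b+1}$ at the end of the block, or $\lambda_a$ at its beginning. Then $\lambda'$ is $J$-dominant, and $w_\ell\lambda'$ differs from $w_j\lambda$ only in having a smaller entry at position $a$. On the vectors $E_\mu$, contraction with $(p,\cdot)$ raises this entry from $-1$ to $0$, and exterior multiplication by $p$ raises it from $0$ to $1$. Both operators commute with $K$ up to non-zero scalars. So one of them, or their composite, is a linear map $T$ with
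\[
g\dot w_jE_\lambda\sim Tg\dot w_\ell E_{\lambda'}\qquad\text{for all }g\in K.
\]
Therefore $g\dot w_jB\in H$ if and only if $g\dot w_\ell B\in H(T^*h,\lambda')$. Thus $\Omega'$ is the intersection of $O$, the sets defining $\Omega$, and at most two new basic sets for each of the latter.

It remains to count the simple sets. If $H$ is simple of type $s_k$, new sets arise only when $a\le k\le b$ and $\lambda_k>\lambda_{k+1}$. For $b<n$ there is one. It is simple of type $s_{k-1}$, unless $k=a$, in which case it is all of $R$ and can be dropped. For $b=n$ there is one of type $s_k$ and, if $k<n$, one of type $s_{k+1}$. So each type occurs at most $3d$ times, and the type of $O$ occurs at most $2d+1\le3d$ times, counting $O$. Hence $\Omega'$ has size $(3d,3e)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rank_two}]
Let $Q=\abs{\field}$. The graph $X(R)$ is the $(Q+1)$-regular incidence graph of a generalized digon, a projective plane or a generalized quadrangle. The second largest eigenvalue of its adjacency matrix $A$ is accordingly $0$, $\sqrt{Q}$ or $\sqrt{2Q}$, see \cite[Section~6.5]{BCN}. Hence $f^TAf\le\sqrt{2Q}\,f^Tf$ for every real function $f$ on the vertices with sum zero.

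Suppose that $X(\Omega)$ has distinct components, with vertex sets $M$ and $M'$. By $(*)$ a vertex in one of them has at least $Q+1-2\kappa(d+e)$ neighbours in the same one. An edge of $X(R)$ from $M$ to $M'$ lies in all the simple sets defining $\Omega$, so one of the large sets omits it. By Lemma~\ref{lem:panel} each vertex is on at most $2\kappa e$ such edges. Let $f$ be $\abs{M'}$ on $M$, be $-\abs{M}$ on $M'$, and vanish elsewhere. Using $2f(v)f(v')\ge-f(v)^2-f(v')^2$ on the edges from $M$ to $M'$, we get
\[
\frac{f^TAf}{f^Tf}\ge Q+1-2\kappa(d+2e)\ge\frac{Q+2\kappa+3}{3}\ge\frac{Q+7}{3}\ge\frac{2}{3}\sqrt{7Q}>\sqrt{2Q},
\]
where the second inequality is \eqref{eq:bound}. This is a contradiction.
\end{proof}

\section{Flip-flop systems}
\label{sec:flipflop}

Generalized Phan geometries enter the applications in \cite[Section~6]{KW}, to finiteness lengths and to the Phan-type theorem of type $F_4$, through the flip-flop systems $R_\theta$. By definition such a system is generated by a non-empty set of chambers. In the proof of \cite[Theorem~5.10]{KW} these chambers are identified with the chambers of a generalized Phan geometry $\Gamma$. What that identification gives is $R_\theta\cong\Gamma^\circ$. So in types $B_n$ and $C_n$, Theorem~\ref{thm:precise}(1) supplies the sphericity needed there, and purity does not have to be checked.

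\end{document}
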